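\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Compact subsets of hereditarily normal groups]{A short proof that compact subsets of hereditarily normal groups are metrizable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{54H11, 22A05, 54D15, 54E35}

\begin{document}

\begin{abstract}
Buzyakova proved that every compact subspace of a hereditarily normal topological group is metrizable. We give a short proof that uses only Zorn's lemma, Urysohn's lemma and elementary properties of compactness. Its main step needs only the continuity of translations. This allows us to extend the theorem to paratopological groups.
\end{abstract}

\maketitle

\section{Introduction}

All spaces are $T_1$. A space is \emph{hereditarily normal} if all its subspaces are normal. Such a space is regular and Hausdorff, and its compact subsets are closed. The identity of a group is denoted by $e$. We give a new proof of the following theorem.

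\begin{theorem}[{Buzyakova \cite[Theorems 2.9 and 2.10]{B}}]\label{main}
Let $G$ be a hereditarily normal topological group. Then every compact subset of $G$ is metrizable. Moreover, either every compact subset of $G$ is finite, or $G$ has a $G_\delta$-diagonal and contains a non-trivial convergent sequence.
\end{theorem}

\subsection*{Previous results}
For compact $G$ the theorem is classical, since an infinite compact group of weight $\tau$ contains a copy of $\{0,1\}^\tau$; see \cite[Theorem 4.2.1]{AT}. Gartside proved that compact subsets of monotonically normal topological groups are metrizable; see \cite[Section 1]{LR}. Following \cite{B}, Dikranjan, Impieri and Toller \cite{DIT} proved metrization theorems for hereditarily normal groups with various compactness-like properties. Recently Lipin and Reznichenko \cite{LR} showed that compact subsets are metrizable in semitopological groups that are generalized ordered spaces, and have countable tightness in monotonically normal paratopological groups.

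The only earlier proof of Theorem~\ref{main} that I know is the one in \cite{B}. It first treats groups with a non-trivial convergent sequence, using an argument of Kat\v etov \cite{K} and the metrizability of compact spaces with a $G_\delta$-diagonal. For the remaining groups it invokes Shapirovskii's theorem that a hereditarily normal compact space has a point with a countable $\pi$-base. From this it builds a countable network of compact sets at $e$, and then, by a case analysis, two separable compact sets that accumulate at $e$ and meet only there. A further lemma of Kat\v etov type gives a contradiction.

\subsection*{What is new}
Our proof does not use Shapirovskii's theorem, $\pi$-bases, networks, the structure of compact groups or any metrization theorem. It also needs no separate treatment of groups with convergent sequences. The new step is Proposition~\ref{point}. There we take a minimal closed set meeting every member of a binary tree of compact sets. If $\{e\}$ were not a $G_\delta$-set, a single translation would show that this set is not minimal.

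The same step extends the metrizability statement to paratopological groups (Theorem~\ref{para}). To my knowledge this extension is also new.

Lemma~\ref{fat} adapts Kat\v etov's argument. The idea of using that argument inside a group comes from \cite{B}, and the lemma is a relative of \cite[Lemma 2.7]{B}; we prove it from scratch. Our use of Zorn's lemma is modelled on the standard construction of irreducible maps.

\section{The proof}

Throughout this section $G$ is a hereditarily normal topological group. Closures and $G_\delta$-sets are always taken in $G$.

\begin{lemma}\label{fat}
Every infinite compact set $K\subseteq G$ contains a nonempty $G_\delta$-subset of $G$.
\end{lemma}

\begin{proof}
A countably infinite subset of $K$ has an accumulation point. After translating $K$, we may therefore assume that $e\in\overline D\setminus D$ for some countable $D\subseteq K$. For each $d\in D$ choose an open set $W_d\ni e$ with $d\notin\overline{W_d}$. The closed set $P=\bigcap_{d\in D}\overline{W_d}$ misses $D$.

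The sets $K\setminus P$ and $P\setminus K$ are disjoint and closed in the open normal subspace $G\setminus(K\cap P)$. So there are disjoint open sets $U\supseteq K\setminus P$ and $V\supseteq P\setminus K$ in $G$. Since $D\subseteq U$, the $G_\delta$-set
\[
N=\bigcap_{d\in D}\bigl(W_d\cap d^{-1}U\bigr)
\]
contains $e$. If $g\in N$, then $Dg\subseteq U$, so $g=eg\in\overline{Dg}\subseteq\overline U$ and hence $g\notin V$. As $g\in P$, it follows that $g\in K$. Thus $N\subseteq K$.
\end{proof}

\begin{proposition}\label{point}
If $G$ contains an infinite compact set $K$, then $\{e\}$ is a $G_\delta$-set.
\end{proposition}

\begin{proof}
Suppose not. By translation no singleton is a $G_\delta$-set, so every nonempty $G_\delta$-set is infinite.

Every infinite compact set $F\subseteq G$ then contains two disjoint infinite compact sets. Indeed, by Lemma~\ref{fat} we can take two distinct points of a $G_\delta$-set contained in $F$. Intersect $F$ with disjoint closed neighbourhoods of these points. Each intersection contains a nonempty $G_\delta$-set, so it is infinite. Starting with $K$ and splitting repeatedly, we obtain a nonempty countable family $\mathcal F$ of infinite compact subsets of $K$ in which every member contains two disjoint members.

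Consider the closed subsets of $K$ that meet every member of $\mathcal F$. The set $K$ is one of them and, by compactness, so is the intersection of any nonempty chain of them. By Zorn's lemma there is a minimal such set $M$.

Each $F\in\mathcal F$ contains $2^n$ pairwise disjoint members of $\mathcal F$ for every $n$, so the compact set $M\cap F$ is infinite. By Lemma~\ref{fat} it contains a nonempty $G_\delta$-set $N_F$. Pick $x_F\in N_F$. The $G_\delta$-set $\bigcap_{F\in\mathcal F}x_F^{-1}N_F$ contains $e$, so it also contains some $h\ne e$. Thus
\begin{equation}\label{twins}
x_F\in M\cap F\quad\text{and}\quad x_Fh\in M\cap F\qquad\text{for every }F\in\mathcal F.
\end{equation}

Take any $p\in M$. Choose disjoint open sets $A\ni p$ and $B\ni ph$, and put $O=A\cap Bh^{-1}$. This is an open neighbourhood of $p$, and $x\in O$ implies $xh\notin O$. So $O$ never contains both $x_F$ and $x_Fh$. By \eqref{twins}, the closed set $M\setminus O$ still meets every $F\in\mathcal F$. Since it omits $p$, this contradicts the minimality of $M$.
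\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Finite subspaces are metrizable, so let $K\subseteq G$ be an infinite compact set. By Proposition~\ref{point}, $\{e\}$ is a closed $G_\delta$-set in a normal space. Urysohn's lemma therefore gives a continuous $f\colon G\to[0,1]$ that vanishes exactly at $e$. Give $C(K)$ the supremum norm and define
\[
\Phi\colon K\to C(K),\qquad \Phi(x)(z)=f(z^{-1}x).
\]
The map $\Phi$ is continuous, because $f(z^{-1}x)$ is jointly continuous and $K$ is compact. It is injective, because $x$ is the only zero of $\Phi(x)$. Hence $\Phi$ embeds the compact space $K$ in a metric space.

Being infinite, compact and metrizable, $K$ contains a non-trivial convergent sequence. Finally, the diagonal of $G$ is the preimage of $\{e\}$ under $(z,x)\mapsto z^{-1}x$, so it is a $G_\delta$-subset of $G\times G$.
\end{proof}

A non-trivial convergent sequence with its limit is an infinite compact set. So we have also recovered \cite[Theorem 2.3]{B}: a hereditarily normal topological group containing such a sequence has a $G_\delta$-diagonal.

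\section{An extension}

This section is not needed for Theorem~\ref{main}. A group with a topology is \emph{semitopological} if all left and right translations are continuous. It is \emph{paratopological} if multiplication is jointly continuous. Inversion need not be continuous in either case.

\begin{theorem}\label{para}
Let $G$ be a hereditarily normal semitopological group.
\begin{enumerate}
\item[(a)] Either every compact subset of $G$ is finite, or every singleton in $G$ is a $G_\delta$-set. In particular, compact subsets of $G$ are first countable.
\item[(b)] If $G$ is paratopological, then every compact subset of $G$ is metrizable.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The only continuity used in Lemma~\ref{fat} and Proposition~\ref{point} is that translations are homeomorphisms. Both proofs therefore apply word for word. A compact Hausdorff space whose singletons are $G_\delta$-sets is first countable.

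(b) We combine (a) with the usual argument that compact Hausdorff quasi-metrizable spaces are metrizable. Let $K\subseteq G$ be infinite and compact. By (a), regularity and the continuity of multiplication, there are open neighbourhoods $V_n$ of $e$, $n\in\omega$, with
\[
\overline{V_{n+1}}\subseteq V_n,\qquad V_{n+1}V_{n+1}\subseteq V_n,\qquad \bigcap_n V_n=\{e\}.
\]
For $y\in K$, the compact sets $K\cap y\overline{V_n}$ decrease to $\{y\}$. Hence the sets $K\cap yV_n$ form a local base at $y$ in $K$.

For each $n$ choose a finite $E_n\subseteq K$ with $K\subseteq E_nV_n$. We claim that the countable family
\[
\mathcal B=\{K\cap xV_n: n\in\omega,\ x\in E_n\}
\]
is a base of $K$. Fix $y\in K$, choose $x_n\in E_n$ with $y\in x_nV_n$, and let $z\in K$ be a cluster point of the sequence $(x_n)$. For every $m$ there is $n>m$ with $x_n\in zV_{m+1}$, and then
\[
y\in x_nV_n\subseteq zV_{m+1}V_{m+1}\subseteq zV_m.
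\]
Since $m$ is arbitrary, $y=z$. The same inclusions now show that $\mathcal B$ contains a local base at $y$. Thus $K$ is compact, Hausdorff and second countable, and so it is metrizable.
\end{proof}

Monotonically normal spaces are hereditarily normal. Part (b) therefore strengthens the conclusion in \cite{LR} about compact subsets of monotonically normal paratopological groups from countable tightness to metrizability.

\begin{thebibliography}{9}

\bibitem{AT}
A.~Arhangel'skii and M.~Tkachenko, \emph{Topological Groups and Related Structures}, Atlantis Press/World Scientific, 2008.

\bibitem{B}
R.~Z.~Buzyakova, \emph{On hereditarily normal topological groups}, Fund. Math. \textbf{219} (2012), 245--251. Statement numbers refer to arXiv:1209.0847.

\bibitem{DIT}
D.~Dikranjan, D.~Impieri and D.~Toller, \emph{Metrizability of hereditarily normal compact like groups}, Rend. Istit. Mat. Univ. Trieste \textbf{45} (2013), 123--135.

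\bibitem{K}
M.~Kat\v etov, \emph{Complete normality of Cartesian products}, Fund. Math. \textbf{35} (1948), 271--274.

\bibitem{LR}
A.~Lipin and E.~Reznichenko, \emph{Homogeneous linearly ordered spaces}, preprint, 2026, arXiv:2609.15499.

\end{thebibliography}

\end{document}
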